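\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Final states of rotating black holes in a momentum-dependent metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine the end of the evaporation of a rotating black hole in a momentum-dependent (``rainbow'') metric. All modes are summed with their greybody factors, and no typical momentum is assigned through the uncertainty relation. The cold remnant previously inferred in this framework does not survive: for every subluminal dispersion law with a maximal energy, the mass tends to zero. If the momentum is also bounded, this takes an infinite time, and we classify the final states for all subextremal initial data and all sets of massless fields of spin $0$, $\frac12$, $1$ and $2$. Without scalars the hole spins down. With scalars and fermions its spin tends to the root of an elementary equation. With scalars and no fermions, every rotating hole is driven to extremality, while its temperature settles at a finite, nonzero value independent of the initial state. In the last case we obtain the mass of a small hole in closed form at all times.
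\end{abstract}

\maketitle

\section{Introduction}

\noindent The last stage of black hole evaporation involves gravitation, thermodynamics and quantum theory at once, and it is where a change in short-distance physics should be most visible. In the Hawking-Bekenstein (HB) theory \cite{HB} a non-rotating hole of mass $M$ radiates at the temperature
\be
T=\frac{1}{8\pi M}
\ee
(we set $G=\hbar=c=k_{\rm B}=1$). It heats up as it shrinks, its luminosity diverges like $M^{-2}$, and it disappears in a finite time. A rotating hole has the same fate, and normally loses its spin on the way \cite{Page2}.

Salesi and Di Grezia \cite{SD} proposed to remove the divergence by letting the metric depend on the momentum of the emitted quanta. From the dispersion law $E^2=p^2(1-\lambda p)$ they obtained
\be
T_{\rm SD}=\frac{\sqrt{1-M_{\rm cr}/M}}{8\pi M}\,,\qquad M_{\rm cr}=\frac{\lambda}{8\pi}\,,
\label{TSD}
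\ee
and concluded that a cold remnant is left at $M_{\rm cr}$. Their derivation gives every quantum the momentum $p=1/8\pi M$. In fact Eq.~(\ref{TSD}) is just the curve $E(p)$ evaluated at that momentum. Its zero tells us that one mode has become cold, but leaves open what the others do.

Here we keep the same metric, add rotation, and solve for the evolution produced by all the modes together. The cut-off does remove the final explosion, but it does not stop the evaporation. It also changes the balance between the losses of mass and of angular momentum, and this leads to final states which have no counterpart in the HB theory.

\section{Rotating spacetime with a momentum-dependent metric}

\noindent A deformed dispersion law for massless quanta can be written as $Ef=pg$, where $f$ and $g$ tend to one at low energy. Magueijo and Smolin \cite{MS} associated with it one metric for each probe, obtained by dividing time intervals by $f$ and space intervals by $g$. The surface gravity of a black hole is then multiplied by $g/f=E/p$ \cite{Ling}. We shall refer to two examples,
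\begin{align}
E^2&=p^2(1-\lambda p)\,,\label{law1}\\
E^2&=p^2\left[1-(\lambda E)^\alpha\right],\qquad \alpha>0\,.\label{law2}
\end{align}
The first \cite{SD} has a maximal momentum. The second \cite{AEMN} has a maximal energy but unbounded momenta.

The end point inferred from these laws has depended on the probe chosen. Taking $E$ to be the inverse horizon radius, Ali \cite{Ali} found a cold remnant for (\ref{law2}), and Ali, Faizal and Khalil \cite{AFK} extended the claim to rotating holes and to all black objects. Taking $p$ to be the inverse radius, Gim and Kim \cite{GK} and Mu, Wang and Yang \cite{MWY} found no remnant for the same law. The latter authors concluded, however, that a bounded momentum always leaves one.

Ref.~\cite{MWY} is the work closest to ours, since it also writes the luminosity as an integral over modes with an energy-dependent temperature. It treats non-rotating holes in geometrical optics, and it truncates the integral by means of the remnant mass already obtained from the uncertainty relation. Geometrical optics fails once all allowed wavelengths exceed the size of the hole, which is the regime that decides the end point. Recently Boumali and Jafari \cite{BJ} identified the choice of probe energy as the main ambiguity of the subject, and listed greybody factors and rotation among the open problems.

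We consider any continuous law $E(p)$, $0\le p<P\le\infty$, which is increasing, bounded and subluminal, in the sense that
\be
0<E\le p\,,\qquad E/p\to1\quad(p\to0)\,.
\label{class}
\ee
For any function of the momentum we write
\be
\av{F}=\frac1{2\pi}\int F\,\rd E(p)\,.
\ee
Law (\ref{law2}) belongs to this class, with $P=\infty$. So does the branch of (\ref{law1}) with positive group velocity, for which $P=2/3\lambda$. Including the other branch with the weight $|\rd E|$ would change the values of the moments $\av{p^jE^k}$, but none of the arguments.

For a Kerr hole of angular momentum $J$ let
\be
\chi=J/M^2\,,\qquad b=\sqrt{1-\chi^2}\,,
\ee
with $0\le\chi<1$ initially. The undeformed temperature, angular velocity and quarter-area are
\be
T=\frac{b}{4\pi M(1+b)}\,,\qquad \Omega=\frac{\chi}{2M(1+b)}\,,
\label{TO}
\ee
and $S=2\pi M^2(1+b)$. Rescaling time and space intervals as in \cite{AFK} gives
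\be
\rd s^2=\frac1{g^2}\,\rd s^2_{\rm Kerr}(t',r,\theta,\phi)\,,\qquad t'=\frac Ep\,t\,.
\label{metric}
\ee
For $J=0$ this is the metric of \cite{SD}.

For a given mode, $g^{-2}$ is a constant and drops out of the massless wave equations. Since $e^{-iEt}=e^{-ipt'}$, a mode of energy $E$ is exactly an ordinary Kerr mode of frequency $p$. Its temperature and horizon angular velocity, referred to $t$, are $TE/p$ and $\Omega E/p$. The mean number of emitted quanta of spin $s$ and angular numbers $l,m$ is therefore
\be
N_{slm}=\frac{\cA_{slm}}{e^{(p-m\Omega)/T}-(-1)^{2s}}\,,
\label{N}
\ee
where $\cA_{slm}$ is the ordinary absorption probability at frequency $p$. Thus $T$ is the temperature displayed by the soft quanta.

Each channel carries $\rd E/2\pi$ modes per unit time, and each quantum removes energy $E$ and angular momentum $m$. Hence
\begin{align}
L&\equiv-\dot M=\sum_s n_s\sum_{l,m}\av{E\,N_{slm}}\,,\label{L}\\
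D&\equiv-\frac{\dot J}{J}=\frac1J\sum_s n_s\sum_{l,m}\av{m\,N_{slm}}\,.\label{D}
\end{align}
Here $n_s$ is the number of massless helicity states of spin $s=0,\frac12,1,2$. It counts one for a real scalar, and two for a Weyl fermion, a photon or a graviton. At least one $n_s$ is nonzero.

Equations (\ref{L}) and (\ref{D}) define our model. They reduce to Page's equations \cite{Page2} for $E=p$, and (\ref{L}) has the form of the flux used in \cite{MWY} for $J=0$. No choice of probe remains to be made.

\section{Modified black hole evolution and thermodynamics}

\noindent\emph{Absorption probabilities.} We use three standard results of Kerr scattering theory \cite{Teu,SC,Page1,Page2}.

(i) $\cA_{slm}$ depends only on $x=Mp$ and $\chi$, and is invariant under $(m,\chi)\to(-m,-\chi)$. It has the sign of $p-m\Omega$ for bosons and is positive for fermions, so that $N_{slm}\ge0$. For $|\chi|<1$ the sums of $N_{slm}$ and $mN_{slm}$ over modes are smooth and decay exponentially at large $x$.

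(ii) The absorption cross section is finite: the sum of the positive $\cA_{slm}$ is at most ${\rm const}\times(1+x)^2$.

(iii) Put $w=2(1+b)x-m\chi$, so that $(p-m\Omega)/T=2\pi w/b$. As $x\to0$, the Starobinsky-Churilov-Page formula gives, for bosons and fermions respectively,
\begin{align}
\cA_{slm}&\simeq 2w\,c_{sl}(2x)^{2l+1}\prod_{n=1}^{l}\Big(b^2+\frac{w^2}{n^2}\Big),\label{Ab}\\
\cA_{slm}&\simeq c_{sl}(2x)^{2l+1}\prod_{n=1}^{l+1/2}\Big(b^2+\frac{w^2}{(n-\frac12)^2}\Big),\label{Af}
\end{align}
where
\[
c_{sl}=\left[\frac{(l-s)!\,(l+s)!}{(2l)!\,(2l+1)!!}\right]^2 .
\]
Each further multipole is suppressed by $x^2$, and the mode sums are dominated by the lowest ones. Throughout, $\simeq$ means that the ratio tends to one.

These formulas come from matching a near and a far zone. We shall need them up to $\chi\to1$, where $q=w/b$ is unbounded, so we check that the matching is uniform. The radial equation is
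\[
\frac{(\Delta^{s+1}R')'}{\Delta^{s}}+\Big[\frac{K^2-2is(r-M)K}{\Delta}+4ispr-\Lambda\Big]R=0\,,
\]
with $\Delta=(r-r_+)(r-r_-)$, $r_\pm=M(1\pm b)$, $K=p\Delta+2xr-mM\chi$ and $\Lambda=(l-s)(l+s+1)+O(x)$. In the near zone $pr\ll1$ we retain both poles of the fraction exactly, as in \cite{CMS}. What is dropped is then a polynomial of size $O(pr)$ for every $\chi$. The ingoing solution is
\begin{multline*}
R=(r-r_+)^{-s-iq/2}(r-r_-)^{-s+iq/2-2ix}\\
\times{}_2F_1\Big(\!-l-s-2ix,\,l+1-s-2ix;\,1-s-iq;\,\frac{r_+-r}{2Mb}\Big).
\end{multline*}
At $r\gg M$ its term in $r^{l-s}$ has a coefficient of modulus
\[
\frac{(2l)!}{(2Mb)^{l+s}}\left|\frac{\Gamma(1-s-iq)}{\Gamma(l+1-s-2ix)\,\Gamma(l+1-iq+2ix)}\right| ,
\]
in agreement with the leading term of the convergent series of \cite{MT}. Equations (\ref{Ab}) and (\ref{Af}) result from omitting the shifts $2ix$. For $a\ge1$ and any real $y$,
\[
\big|\partial_y\ln|\Gamma(a+iy)|\big|=\sum_{k\ge0}\frac{|y|}{(a+k)^2+y^2}\le\frac\pi2\,.
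\]
The omission therefore changes the modulus by a factor between $e^{-2\pi x}$ and $e^{2\pi x}$, however large $q$ is. The corrections in $M/r$ have coefficients bounded in $\chi$, and the far zone is independent of $\chi$ at leading order. So (iii) holds uniformly for $0\le\chi<1$.

It is convenient to introduce $B(w)=w/(e^{2\pi w/b}-1)$, which is positive and satisfies
\be
-1\le B'\le0\,,\quad B(0)=\frac b{2\pi}\,,\quad B(-w)-B(w)=w\,.
\label{B}
\ee
For the lowest multipoles, (\ref{N}) and (iii) give
\begin{align}
N_{000}&\simeq\frac{8(1+b)x^2}{e^{p/T}-1}\,,\label{N0}\\
N_{\frac12\frac12m}&=x^2\Big[\frac1{e^{-2\pi m\chi/b}+1}+o(1)\Big],\label{Nh}\\
N_{s1m}&=16c_{s1}x^3\big[(b^2+m^2\chi^2)B(-m\chi)+o(1)\big],\label{N1}\\
N_{22m}&=\tfrac{64}{225}x^5\big[(b^2+m^2\chi^2)(b^2+\tfrac14m^2\chi^2)\nonumber\\
&\hspace{7em}\times B(-m\chi)+o(1)\big],\label{N2}
\end{align}
where $c_{01}=\frac1{36}$ and $c_{11}=\frac19$. In the last three we have replaced $w$ by $-m\chi$. This is uniformly allowed because $|B'|\le1$ and, for the Fermi factor, because $b$ and $\chi$ cannot both be small. Since $B(-m\chi)\ge\max(m\chi,b/2\pi)$ for $m>0$, every species has a mode with $l=m>0$ for which
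\be
N_{sll}\ge{\rm const}\times x^{2l+1}
\label{soft}
\ee
at small $x$, with a positive constant independent of $\chi$.

\medskip
\noindent\emph{Absence of a remnant.} Suppose that the mass, which decreases from $M_0$, stays above some $M_->0$. By (\ref{soft}), a fixed interval $p_0\le p\le2p_0$ of sufficiently soft momenta contributes to $L$ at least a positive constant. The mass then falls at least linearly in time. This is a contradiction, unless the evolution is interrupted by the hole reaching $\chi=1$.

To exclude that possibility we use the geometrical identity
\be
T\dot S=\dot M-\Omega\dot J=\sum_s n_s\sum_{l,m}\av{(m\Omega-E)N_{slm}}\,.
\label{area}
\ee
Let $\chi\ge\frac12$, so that $\Omega\ge1/8M_0$. The terms with $m\Omega\ge E$ are nonnegative. Among them, for small enough $p_0$, the soft modes just considered contribute at least some $c_1>0$.

For the remaining terms put $v=p-m\Omega$. By (\ref{class}) we have $v\ge E-m\Omega>0$ and $v>p-E$. Hence
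\[
(E-m\Omega)N_{slm}\le\frac{v\,\cA_{slm}}{e^{v/T}-1}\le T\cA_{slm}\,e^{-(p-E)/2T},
\]
where we used $y/(e^y-1)\le e^{-y/2}$. Now $E$ is bounded and $T\le1/8\pi M_-$. By (ii), the sum of these terms is at most $c_2T$ for some constant $c_2$.

It follows that $T\dot S\ge c_1-c_2T$. Since $T\le b/4\pi M_-$, the area grows whenever $b$ is below some $b_0>0$. As $M$ is decreasing, $b$ must then grow too. Thus $b$ stays away from zero, the solution continues for all times, and the contradiction stands. We conclude that \emph{for every law of the class (\ref{class}) and every initial state, $\chi<1$ as long as $M>0$, and}
\be
M\to0\,.
\label{norem}
\ee

This excludes the remnants of Refs.~\cite{SD,Ali} and the Kerr remnant of Ref.~\cite{AFK}. For $J=0$ only the first paragraph of the argument is needed, so the conclusion holds for any law with the usual low-energy limit, including the superluminal ones of \cite{MWY}. It is also unaffected by imposing the kinematical bound $E<M$, because the lower bounds use only soft quanta.

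\medskip
\noindent\emph{Loss rates of a small hole.} We now take $P<\infty$. As $M\to0$, all allowed modes have $x\le MP\to0$, so Eqs.~(\ref{N0})--(\ref{N2}) describe the whole spectrum. Write $L=\sum n_sL_s$ and $D=\sum n_sD_s$, and define
\be
\Phi(T)=\Big\langle\frac{p^2E}{e^{p/T}-1}\Big\rangle ,
\label{Phi}
\ee
which increases strictly from $0$ to $\infty$. Uniformly in $\chi$,
\begin{align}
L_0&=8(1+b)M^2\Phi(T)\,[1+o(1)]+O(M^3)\,,\label{L0}\\
L_s&\simeq k_s(\chi)\av{p^{2s+1}E}M^{2s+1}\qquad(s>0)\,.\label{Ls}
\end{align}
The functions $k_s$, obtained by summing (\ref{Nh})--(\ref{N2}) over $m$, are continuous and positive on $[0,1]$, with
\[
k_{1/2}\equiv1\,,\qquad k_1(0)=\frac8{3\pi}\,,\qquad k_2(0)=\frac{32}{45\pi}\,.
\]

In the torque we pair $m$ with $-m$. The last identity in (\ref{B}) then removes all thermal factors for bosons, and we find
\begin{align}
D_0&\simeq\tfrac49\av{p^3}M\,,\qquad D_1\simeq\tfrac{16}9\av{p^3}M\,,\label{D01}\\
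D_{1/2}&\simeq\frac{\tanh(\pi\chi/2b)}{2\chi}\,\av{p^2}\,,\label{Dh}\\
D_2&\simeq\tfrac{64}{45}\big(1+\tfrac94\chi^2\big)\av{p^5}M^3\,.\label{D2}
\end{align}
The division by $\chi$ does not spoil uniformity. The torque is odd in $\chi$ by (i), and the matching holds for complex $\chi$ in a small fixed disc, so by Cauchy's estimate the error is itself proportional to $\chi$. In particular $D$ is finite at $\chi=0$, and a rotating hole keeps $J>0$.

Since $0\le T-p/(e^{p/T}-1)\le p/2$, we have $\Phi=T\av{pE}+O(1)$. Using (\ref{TO}) we get
\be
\frac LM=\gamma b+O(M)+o(b)\,,\qquad \gamma=\frac2\pi\,n_0\av{pE}\,.
\label{gamma}
\ee
Thus $L=O(M)$, and \emph{the lifetime is always infinite}. If $J=0$ and $n_0>0$, Eq.~(\ref{gamma}) already gives the final law, $\ln M\simeq-\gamma t$. For $J>0$ the spin obeys
\be
\frac{\rd\ln\chi}{\rd t}=\frac{2L}M-D\,,
\label{chi}
\ee
and there are three cases.

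\medskip
\noindent\emph{(a) No scalars.} Let $s>0$ be the lowest spin present. Then $L$ is of order $M^{2s+1}$ and $D$ is of order $M^{2s-1}$. Hence $\rd\ln\chi/\rd\ln M=MD/L-2$ is positive and of order $1/M$, and $\chi$ vanishes like $e^{-{\rm const}/M}$ or faster. Integrating (\ref{Ls}) we obtain, also for $J=0$,
\be
\chi\to0\,,\qquad M\simeq\big[2s\,n_sk_s(0)\av{p^{2s+1}E}\,t\big]^{-1/2s}.
\label{casea}
\ee
With photons and gravitons only, the mass decays as $t^{-1/2}$.

\medskip
\noindent\emph{(b) Scalars and fermions.} The scalars dominate $L$ and the fermions dominate $D$ in (\ref{chi}), which becomes
\be
\frac{\rd\ln\chi}{\rd t}=2\gamma b\Big[1-\frac{\Psi(\chi)}\rho\Big]+o(1)\,,
\label{flowb}
\ee
where
\be
\Psi(\chi)=\frac{2\tanh(\pi\chi/2b)}{\pi\chi b}\,,\qquad
\rho=\frac{16}{\pi^2}\,\frac{n_0}{n_{1/2}}\,\frac{\av{pE}}{\av{p^2}}\,.
\label{rho}
\ee
Put $z=\chi/b$, so that $\chi b=z/(1+z^2)$. The product expansions of $\sinh$ and $\cosh$ give
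\[
\Psi=\prod_{k\ge1}\frac{1+z^2/(2k)^2}{1+z^2/(2k+1)^2}\,.
\]
Every factor increases with $z$, so $\Psi$ grows strictly from $1$ at $\chi=0$ to $\infty$ at $\chi=1$. Define $\chi_*$ by
\be
\Psi(\chi_*)=\rho\quad(\rho>1)\,,\qquad \chi_*=0\quad(\rho\le1)\,.
\label{chistar}
\ee

The leading term of (\ref{flowb}) is continuous on $[0,1]$, positive below $\chi_*$ and negative above it, including at $\chi=1$. Outside any neighbourhood of $\chi_*$ it is bounded away from zero, and at late times it dominates the remainder. The spin must therefore enter that neighbourhood and cannot leave it. With (\ref{gamma}),
\be
\chi\to\chi_*\,,\qquad \ln M\simeq-\gamma\sqrt{1-\chi_*^2}\;t\,.
\label{caseb}
\ee
A nonzero final spin appears, continuously, exactly when $\rho$ exceeds one.

\medskip
\noindent\emph{(c) Scalars and no fermions.} Now the torque is weak:
\be
D\simeq2\beta M\,,\qquad\beta=\tfrac29(n_0+4n_1)\av{p^3}\,.
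\label{beta}
\ee
The scalar $s$-wave removes mass without removing angular momentum, and pushes the hole towards extremality. That wave is thermal, however, and is switched off as the hole cools. The balance occurs at the unique temperature $T_*$ for which $8n_0\Phi(T_*)=\beta$, that is
\be
\Big\langle\frac{p^2E}{e^{p/T_*}-1}\Big\rangle=\frac{n_0+4n_1}{36\,n_0}\,\av{p^3}\,.
\label{Tstar}
\ee

To show that every solution reaches this balance, we use as time $u=-\ln M$, which tends to infinity by (\ref{norem}). Put $h=MD/L$. Equations (\ref{chi}) and (\ref{TO}) give exactly
\be
\frac{\rd\ln\chi}{\rd u}=2-h\,,\qquad
\frac{\rd\ln T}{\rd u}=1-\frac{1-b}{b^2}\,(2-h)\,,
\label{flowc}
\ee
while (\ref{L0}), (\ref{Ls}) and (\ref{beta}) give
\be
\frac2h=(1+b)\,\frac{\Phi(T)}{\Phi(T_*)}\,[1+o(1)]+o(1)\,.
\label{h}
\ee
Note also that $b\le8\pi MT$.

Fix any $T_+>T_*$. By (\ref{h}) there is an $\eta>0$ such that $2-h\ge\eta$ whenever $u$ is large and $T\ge T_+$. If $T$ stayed above $T_+$, then $\ln\chi$ would grow without bound, which is impossible. So $T<T_+$ at arbitrarily late times. On the line $T=T_+$ we have $b\to0$, and hence
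\[
\frac{\rd\ln T}{\rd u}\le1-\eta\,\frac{1-b}{b^2}<0
\]
for large $u$. The line cannot be crossed upwards, and $T<T_+$ from some time on.

Next fix any $T_-<T_*$. In the region $T\le T_-$ we again have $b\to0$, so (\ref{h}) gives $h>2$ for large $u$. Then $\rd\ln T/\rd u\ge1$. The temperature leaves this region and cannot return to it.

Since $T_\pm$ are arbitrary, $T\to T_*$. Consequently $b\simeq4\pi MT_*$ and, by (\ref{L0}), $L\simeq\beta M^2$. \emph{Every rotating hole therefore ends with}
\be
T\to T_*\,,\quad 1-\chi\simeq8\pi^2T_*^2M^2\,,\quad M\simeq\frac1{\beta t}\,.
\label{casec}
\ee
The initial mass and spin have been forgotten. One scalar is enough, whatever the number of vectors and gravitons.

\medskip
\noindent\emph{Complete history in case (c).} Let the hole have mass $M_1$, spin $\chi_1\in(0,1)$ and angular momentum $J_1$ at $t=0$. We take the limit $M_1P\to0$ at fixed $\chi_1$ and fixed dispersion law. By (\ref{gamma}), (\ref{chi}) and (\ref{beta}),
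\[
\frac{\rd\ln\chi}{\rd t}=2\gamma b+\varepsilon(t)\,,
\]
where $\bar\varepsilon=\sup_t|\varepsilon|$ tends to zero with $M_1$. For $\varepsilon=0$ the solution is
\[
\bar\chi=\frac1{\cosh[2\gamma(t_1-t)_+]}\,,\qquad\cosh2\gamma t_1=\frac1{\chi_1}\,,
\]
with $y_+=\max(y,0)$.

Because $b$ decreases with $\chi$, we have $|\ln(\chi/\bar\chi)|\le\bar\varepsilon t$, which controls the interval $t\le t_1$. At later times $\chi$ increases whenever $b>\bar\varepsilon/2\gamma$, so $b$ remains small. Hence $\chi\simeq\bar\chi$ uniformly for $t\ge0$.

Next, (\ref{beta}) gives $\rd J^{-1/2}/\rd t\simeq\beta\bar\chi^{-1/2}$, and the time integral of $\bar\chi^{-1/2}$ is $t+O(1)$. Putting $M_r=\sqrt{J_1}$, which is small in our limit, we find $M_r/\sqrt J\simeq1+\beta M_rt$. Finally $M=\sqrt{J/\chi}$ yields, \emph{uniformly for all $t\ge0$},
\be
M(t)\simeq M_r\,\frac{\sqrt{\cosh[2\gamma(t_1-t)_+]}}{1+\beta M_rt}\,.
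\label{history}
\ee
The hole falls to $M_r$ in a time of order $P^{-3}$. It then stalls there for a time longer by a factor of order $1/PM_r$.

During the fall $J$ is constant to leading order, so $b=(1-M_r^4/M^4)^{1/2}$. For $M$ close to $M_r$, and while $T\gg T_*$, Eq.~(\ref{TO}) becomes
\be
T\simeq\frac{\sqrt{M-M_r}}{2\pi M_r^{3/2}}\,.
\label{sqrt}
\ee
The heat capacity follows from (\ref{flowc}) with $h=0$:
\be
C=\Big(\frac{\partial M}{\partial T}\Big)_J=\frac MT\,\frac{b^2}{2-2b-b^2}\,.
\ee
A hole with $\chi_1^2<2\sqrt3-3$ passes through the Davies point $b=\sqrt3-1$ \cite{Davies}, where $T$ is maximal and $C$ diverges. In the final state (\ref{casec}) the heat capacity is positive, $C\simeq8\pi^2M^3T_*$, and $S\simeq2\pi J$.

A temperature maximum, a divergent heat capacity and a square-root cooling law are the features that Ref.~\cite{SD} read off from (\ref{TSD}). Here they follow from the evolution equations. They are caused by rotation, and the stalling mass is set by the angular momentum rather than by $\lambda$.

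\medskip
\noindent\emph{The two examples.} For the law (\ref{law1}) we have $E\,\rd E=(p-\frac32\lambda p^2)\,\rd p$ and $P=2/3\lambda$, whence
\[
2\pi\av{p^jE}=\frac{P^{j+2}}{(j+2)(j+3)}\,.
\]
The substitution $\lambda p=1-y^2$ makes the other integrands polynomial, and gives
\begin{align*}
2\pi\lambda^3\av{p^2}&=\frac{184}{315\sqrt3}-\frac{32}{105}\approx0.03248\,,\\
2\pi\lambda^4\av{p^3}&=\frac{4688}{8505\sqrt3}-\frac{32}{105}\approx0.01348\,.
\end{align*}
Thus $\gamma=2n_0/81\pi^2\lambda^3$ and $\rho\approx1.23\,n_0/n_{1/2}$.

For one scalar, the photon and the graviton, Eq.~(\ref{Tstar}) says that the mean of $Y=p/(e^{p/T_*}-1)$, with weight $pE\,\rd E$, is about $0.136/\lambda$. The means of $p$ and $p^2$ with that weight are $2/5\lambda$ and $8/45\lambda^2$. The bound $Y\le T_*-p/2+p^2/12T_*$, and Jensen's inequality for the convex function $Y(p)$, give respectively the two sides of
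\be
0.28<\lambda T_*<0.30\,.
\ee

For the law (\ref{law2}) the momentum is unbounded, and we add to (\ref{norem}) the decay law of a non-rotating hole. In this case $L=\av{E\,{\cal N}(Mp)}$, where ${\cal N}(x)=\sum n_sN_{slm}$ behaves as $x^{2s+1}$ at small $x$, with $s$ the lowest spin present. At large $p$, Eq.~(\ref{law2}) gives $E\,\rd E\simeq2\,\rd p/\alpha\lambda^4p^3$.

If there are scalars, $\av{pE}$ is finite, and dominated convergence gives $L\simeq\gamma M$. Otherwise we change variable to $x=Mp$ and obtain
\be
L\simeq\frac{M^2}{\pi\alpha\lambda^4}\int_{M/\lambda}^\infty\frac{{\cal N}(x)}{x^3}\,\rd x\,.
\ee
As $M\to0$ the integral diverges logarithmically for $s=\frac12$ and converges for $s\ge1$. The mass therefore decays exponentially for $s=0$, as $1/(t\ln t)$ for $s=\frac12$, and as $1/t$ for $s\ge1$. The lifetime is again infinite.

\section{Conclusions}

\noindent Once all modes are counted, a momentum-dependent metric leaves no remnant of nonzero mass, because the soft quanta do not feel the deformation. A maximal momentum nevertheless replaces the HB explosion by an infinitely long decay with vanishing luminosity. For a rotating hole the possible outcomes are the following.

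\begin{center}
\begin{tabular}{lccc}
\hline
Massless fields & $\chi$ & $T$ & $M(t)$\\
\hline
no scalars, lowest spin $s$ & $0$ & $\infty$ & $t^{-1/2s}$\\
scalars and fermions & $\chi_*$ & $\infty$ & exponential\\
scalars, no fermions & $1$ & $T_*$ & $1/\beta t$\\
\hline
\end{tabular}
\end{center}

Several earlier results are related to these. An infinite lifetime as a substitute for a remnant was found by Ong \cite{Ong}, from a generalized uncertainty principle and the Stefan-Boltzmann law. The idea that scalar $s$-waves can spin a hole up is due to Page \cite{Page2}. It was confirmed numerically for $E=p$ by Chambers, Hiscock and Taylor \cite{CHT}, who found $\chi\to0.555$ for scalars alone. They also found that 32 scalars are needed for a nonzero final spin in the presence of three neutrinos, the photon and the graviton. With the cut-off (\ref{law1}), Eq.~(\ref{rho}) shows that five are enough, and without fermions a single one leads to extremality. The mechanism of case (c) resembles the approach of large charged holes to extremality through neutral emission \cite{HW}. To our knowledge, the classification above, the limiting temperature (\ref{Tstar}) and the solution (\ref{history}) are new. The Standard Model fields, treated as massless, have $\rho<1$ and give $\chi_*=0$, so the rotating final states require a different light spectrum.

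Ref.~\cite{SD} noted the similarity between (\ref{TSD}) and the temperature found by Bonanno and Reuter \cite{BR} with a running Newton constant. The similarity does not extend to the evolution. In \cite{BR} the horizon itself degenerates, so that all modes cool together, and our argument does not apply to that geometry. Nor does it cover models in which the deformation depends on the local momentum in a freely falling frame.

Our results are properties of the quasi-stationary equations (\ref{L}) and (\ref{D}), which describe a real hole only well above the Planck mass. In the variables $M/\lambda$, $J/\lambda^2$ and $t/\lambda^3$ these equations do not contain $\lambda$. The regime $M\ll\lambda$ thus overlaps their domain of validity when $\lambda$ is much larger than the Planck length. In case (c) one unit of angular momentum must also be small compared with $M^2-J$, which by (\ref{casec}) gives the window $\sqrt\lambda\ll M\ll\lambda$. If $\lambda$ is Planckian, $M_{\rm cr}$ lies outside the semiclassical domain, and a remnant, if there is one, must come from physics beyond the momentum-dependent metric.

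\end{document}
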